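\documentclass[doublecol]{epl2}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}

\title{Gap Openings and Multi-stability: A Proof of Large-Amplitude Chaos in Diatomic Granular Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Proof of Chaos and Multi-stability in Granular Crystals}
\institute{}

\pacs{45.70.-n}{Granular systems}
\pacs{05.45.-a}{Nonlinear dynamics and chaos}

\abstract{We prove that a damped granular crystal driven at one end supports large-amplitude chaos, a feature so far known from computations and experiments.
The proof covers diatomic Hertzian chains of every length $N\ge3$ and, for each $N$, all but finitely many mass ratios. It includes the 20-bead aluminum--steel chain of the experiments.
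At any driving frequency, if the actuator acceleration exceeds a threshold and the damping is weak, there are many chaotic invariant sets on which every contact opens once per cycle.
We determine their entropy up to an additive constant, and their peak forces, energy profile and power intake asymptotically.
For strong driving the intake comes arbitrarily close to a bound obeyed by all bounded motions.
Finally, we prove that these sets coexist with a stable low-amplitude periodic state over an interval of driving amplitudes. This holds at high frequency, and also in the finite band gap if the actuator contact is compliant.
The chaotic sets are not shown to be attracting.}

\begin{document}

\maketitle

{\it Introduction.}
Chains of elastic beads combine a nearly linear response under compression with a complete loss of stiffness when neighbors separate~\cite{nesterenko,review}.
Hoogeboom {\it et al.}~\cite{hoogeboom} drove a damped diatomic chain inside its band gap, both numerically and experimentally.
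They saw a low-amplitude periodic state give way to a chaotic one that carries energy through the chain, and they found an interval of amplitudes in which both states exist.
They also noticed that the chaotic branch is insensitive to the driving frequency, and suggested that it is governed by the opening of gaps between beads.
Similar behavior occurs in trimer chains~\cite{trimer}.
The closest later study~\cite{pozharskiy} computes unstable manifolds of the same model and associates the chaos with their tangles. All of this evidence is numerical or experimental.

Proofs of chaos are available for a single ball on a vibrating table~\cite{holmes,maro}, and for impact systems that possess a suitable grazing orbit~\cite{kryzhevich}.
Columns of beads have been studied through approximate planar maps~\cite{blackmore}.
For long anharmonic chains, the results of~\cite{garrido} concern the periodic regime.
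We know of no earlier proof of chaos with open gaps for the $N$-bead equations of~\cite{hoogeboom}.
One obstacle is that the many internal degrees of freedom need not be hyperbolic, and weak damping hardly contracts them.

In the present work we avoid this obstacle by using controllability in place of hyperbolicity.
At high energy the beads follow an explicit pattern of collisions, and the actuator velocity at each impact acts as an input that can steer every perturbation of this pattern.
No controller is attached to the chain: the inputs are selected by the initial condition.
The argument borrows from the anti-integrable limit~\cite{aubry,bolotin}, from stretching along paths~\cite{papini}, and from quantized and chaos-inducing feedback~\cite{delchamps,yu}.

{\it Model.}
We use the equations of~\cite{hoogeboom}, with contact $j$ joining beads $j-1$ and $j$:
\begin{align}
m_j\ddot u_j&=F_j-F_{j+1}-m_j\dot u_j/\tau,\qquad 1\le j\le N,\nonumber\\
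F_j&=A_j[\delta_j-(u_j-u_{j-1})]_+^{3/2}.
\label{e:model}
\end{align}
Here $\delta_j=(F_0/A_j)^{2/3}$ is the static overlap, and the actuator moves as $u_0=\alpha\cos\omega t$.
The last bead carries only the static load, $F_{N+1}=F_0$.
The chain is diatomic if its masses alternate, with ratio $\rho=m_2/m_1$.
We set
\begin{equation}
K=\frac{m_1\alpha\omega^2}{F_0},\qquad
\frac1{m_*}=\sum_{j<N}\frac1{4m_j}+\frac1{12m_N}.
\label{e:K}
\end{equation}
The reduced masses are $\mu_1=m_1$ and $\mu_j=m_{j-1}m_j/(m_{j-1}+m_j)$.

We need one algebraic condition on the masses. Define polynomials in $c$ by $P_1=1$, $Q_1=0$ and
\begin{align}
P_{j+1}&=cP_j-m_j(1-c^2)Q_j,\nonumber\\
Q_{j+1}&=cQ_j+P_j/m_j,\label{e:PQ}
\end{align}
and put
\begin{align*}
\cA&=P_{N+1}+(1-c^2)P_N',\\
\cB&=Q_{N+1}+cQ_N-(1-c^2)Q_N'.
\end{align*}
We call the masses {\it admissible} if $N\ge3$, $m_1\ne m_2$, and $\cA$ and $\cB$ have no common complex root.

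{\it Main Results.}
Admissibility is a mild restriction.

\smallskip\noindent{\bf Proposition 1.}
{\it For each $N\ge3$, the diatomic chain is admissible for all but finitely many $\rho>0$. The chain of~\cite{hoogeboom}, with $N=20$ and $\rho=28.84/9.75$, is admissible.}

\smallskip
Our principal result describes the chaotic branch. It places no restriction on the frequency.

\smallskip\noindent{\bf Theorem 1.}
{\it Let the masses be admissible and let $0<\bar\chi<1$.
There are constants $K_0$ and $C$, depending only on the mass ratios and $\bar\chi$, with the following property.
Fix $F_0$, $A_j$, $\omega$ and $\alpha$ with $K\ge K_0$.
There is an $n_0$ such that, for every integer $n\ge n_0$ and every $\tau$ satisfying
\begin{equation}
\chi:=\frac{F_0T^2}{m_*\alpha\omega\tau}\le\bar\chi,\qquad T:=\frac{2\pi n}{\omega},
\label{e:chi}
\end{equation}
the map advancing Eq.~(\ref{e:model}) from $t=-T/4$ to $t=3T/4$ has a compact invariant set $\Sigma_n$ with these properties.

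(i) The map on $\Sigma_n$ is semiconjugate onto a full shift on at least $\max(2,K/C)$ symbols. Its topological entropy, and the largest Lyapunov exponent of each orbit, lie within $C$ of $\ln K$.

(ii) Each contact closes exactly once per cycle of length $T$, for a fraction $O(n^{-6/5})$ of the cycle. Its peak force is
\begin{equation}
F_0\left(\frac{5F_0T^2}{16\mu_j\delta_j}\right)^{3/5}(1+o(1)).
\label{e:peak}
\end{equation}

(iii) Up to factors $1+o(1)$, the mean kinetic energy is $F_0^2T^2/(8m_j)$ for bead $j<N$ and $F_0^2T^2/(24m_N)$ for bead $N$, and the mean absorbed power is $\chi F_0\alpha\omega$.

Here $o(1)\to0$ as $n\to\infty$, uniformly in $\tau$ and in the orbit. One $n_0$ serves all $\alpha$ in a compact interval on which $K\ge K_0$.}

\smallskip
Different $n$ give different motions, since the actuator is struck once in about $n$ driving periods.
By Eq.~(\ref{e:chi}), the number of these coexisting chaotic sets grows like $\sqrt\tau$.

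For the periodic branch, let $\omega\Omega_1,\dots,\omega\Omega_N$ be the eigenfrequencies of the undamped linearized chain. Assume that, for some $\sigma\in(0,1]$, all $i,j$ and all integers $k\ge1$,
\begin{equation}
\Omega_i\le1/\sigma,\qquad |\Omega_i+\Omega_j-k|\ge\sigma .
\label{e:NR}
\end{equation}

\smallskip\noindent{\bf Theorem 2.}
{\it Under Eq.~(\ref{e:NR}) there are $a_0,C>0$, depending only on the mass ratios and $\sigma$, with the following property.
For $\alpha\le a_0\delta_1$ and every finite $\tau>0$, Eq.~(\ref{e:model}) has an asymptotically stable $2\pi/\omega$-periodic solution with $|u_j-u_{j-1}|/\delta_j\le C\alpha/\delta_1<1$.}

\smallskip
Since $a_0$ does not depend on $\tau$, the two theorems can be combined.

\smallskip\noindent{\bf Corollary (multi-stability).}
{\it Let the masses be admissible and assume Eq.~(\ref{e:NR}). For all large $\tau$, the stable periodic state coexists with the chaotic sets throughout the interval
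\begin{equation}
\frac{K_0F_0}{m_1\omega^2}\le\alpha\le a_0\delta_1 .
\label{e:window}
\end{equation}
Equation~(\ref{e:NR}) holds, and the ratio of the upper to the lower endpoint is as large as we please, in two cases:

(a) for any given contact coefficients, if $\omega$ is large enough;

(b) for any given $\omega$ outside a set accumulating only at zero, if $A_1$ is small enough. This covers all but finitely many frequencies in the finite band gap.}

\smallskip\noindent{\it Proof.}
The first claim follows from the two theorems. In case (a), Eq.~(\ref{e:NR}) eventually holds with $\sigma=1/2$.
In case (b), $\delta_1\to\infty$ as $A_1\to0$, and the eigenfrequencies tend to those of the chain with two free ends.
Thus Eq.~(\ref{e:NR}) holds with a fixed $\sigma$, unless a positive multiple of $\omega$ is a sum of two limiting frequencies.
In both cases $\omega^2\delta_1\to\infty$ while $K_0$ and $a_0$ stay fixed. $\square$

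\smallskip
Two general bounds show how far these statements can go.

\smallskip\noindent{\bf Proposition 2.}
{\it Every solution that is bounded for $t\ge0$ absorbs a mean power of at most $F_0\alpha\omega$. If its first contact stays closed for all large $t$, then $\alpha\le2\delta_1+4F_0/(m_1\omega^2)$.}

\smallskip
As $\bar\chi<1$ is arbitrary, Theorem 1 shows that the constant in the power bound is optimal, and that chaotic motions approach it.
The second bound shows that, for large $m_1\omega^2\delta_1/F_0$, the upper endpoint in Eq.~(\ref{e:window}) has the correct order for states with closed contacts.

{\it The Hard-Collision Orbit.}
We measure time in units of $T$, mass in units of $m_1$, and length in units of $L=F_0T^2/m_1$.
With $q_j=(u_j-\delta_1-\dots-\delta_j)/L$, Eq.~(\ref{e:model}) becomes
\begin{align}
m_j(\ddot q_j+g\dot q_j)&=f_j-f_{j+1},\qquad f_{N+1}=1,\nonumber\\
f_j&=\epsilon_j^{-5/2}[q_{j-1}-q_j]_+^{3/2},\nonumber\\
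q_0&=\beta\eta\cos(t/\eta),\label{e:scaled}
\end{align}
where
\begin{gather*}
\eta=\frac1{2\pi n},\qquad \beta=K\eta,\qquad g=\frac T\tau=\chi m_*\beta,\\
\epsilon_j=(\delta_j/L)^{3/5}=O(\eta^{6/5}).
\end{gather*}
As $n\to\infty$ we formally obtain hard particles between a fixed wall and a unit load, a system of the type studied in~\cite{wojtkowski}.

This system has an explicit orbit of period one, which we call the {\it zigzag}.
Contact $j$ closes at the times $t_j+\mathbb Z$, where $t_j=(j-1)/2$.
Each bead $j<N$ shuttles between its two neighbors with velocity $\pm1/(2m_j)$.
Bead $N$ leaves its neighbor with velocity $1/(2m_N)$, and the load brings it back after unit time.
Each pair of beads meets with zero total momentum, so both velocities reverse, as required.
Simultaneous collisions involve disjoint pairs.

Let $X\in\mathbb R^{2N}$ be the deviation from the zigzag at $t=-1/4$.
Let $\Psi(X,g,V)$ be the deviation at $t=3/4$ for hard beads with damping $g$, when bead 1 receives an extra velocity $2V$ on leaving the fixed wall.
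All impacts are transversal, so $\Psi$ is smooth near the origin, and we can write
\begin{equation}
\Psi=\cM X+Vb+\frac{g}{m_*}\,d+O(|X|^2+g^2+V^2).
\label{e:Psi}
\end{equation}
The energy $H=\sum m_j\dot q_j^2/2+q_N$ changes by $V$ at the wall, to first order.
The damping removes $g\int\sum m_j\dot q_j^2\,dt=g/m_*$, again to first order. Hence
\begin{equation}
dH\,\cM=dH,\qquad dH\,b=1,\qquad dH\,d=-1.
\label{e:energy}
\end{equation}

The matrix $\cM$ is built from simple rules. Between impacts the perturbations $y_j$ of the positions obey $\ddot y_j=0$.
At an impact the center of mass of the pair is unaffected.
Suppose the gap closes at speed $v$ with relative acceleration $h$.
A perturbation $y_-$ of the gap delays the impact by $y_-/v$, which gives
\begin{equation}
y_+=-y_-,\qquad \dot y_+=-\dot y_--2hy_-/v .
\label{e:jump}
\end{equation}
On the zigzag $v=1/(2\mu_j)$. Also $h=-1/m_N$ at contact $N$, and $h=0$ at the others.
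The delay of the impact at the wall is the linear functional $\ell X=2y_1(0^-)$.

\smallskip\noindent{\bf Lemma 1.}
{\it For admissible masses, $\ell b\ne0$ and the vectors $\cM^kb$, $k\ge0$, span $\mathbb R^{2N}$.}

\smallskip\noindent{\it Proof.}
The vector $b$ arises from the kick $\dot y_1=2$ at $t=0^+$.
Thus $(y_1,\dot y_1)=(1,2)$ just before $t=1/2$, when bead 2 is still unperturbed.
The collision multiplies both entries by $(m_1-m_2)/(m_1+m_2)$. Therefore
\[
\ell b=2y_1(1^-)=4\,\frac{m_1-m_2}{m_1+m_2}\ne0 .
\]

Free flight and Eq.~(\ref{e:jump}) preserve the symplectic form $\langle X,\tilde X\rangle=\sum m_j(y_j\dot{\tilde y}_j-\dot y_j\tilde y_j)$.
Evaluating it at $t=0^+$ gives $\langle\cM X,b\rangle=-\ell X$.
If the span were proper, its symplectic complement would be a nonzero invariant subspace on which $\ell$ vanishes.
There would then be a nonzero complex solution with $y(t+1)=e^{2i\psi}y(t)$, $\psi\in\mathbb C$, and $y_1(0^-)=0$. We rule this out. Write $c=\cos\psi$ and $s=\sin\psi$.

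Let $D_j$ and $V_j$ be the averages of the one-sided limits of $y_{j-1}$ and $\dot y_{j-1}$ at $t_j$, with $D_1=V_1=0$.
Let $S_j/m_j$ and $p_j/m_j$ be the jumps of $y_j$ and $\dot y_j$ at $t_j$, so that $S_1=0$.
For $j\ge2$, the jumps of bead $j-1$ are $-S_j/m_{j-1}$ and $-p_j/m_{j-1}$.
By Eq.~(\ref{e:jump}), the averages for bead $j$ are also $D_j$ and $V_j$, except that the average of $\dot y_N$ is $\hat V=V_N-S_N/m_N$.

Multiply the quantities belonging to contact $j$ by $e^{-i(j-1)\psi}$, keeping their names. The two flights of bead $j<N$ give
\begin{align*}
V_{j+1}\pm\frac{p_{j+1}}{2m_j}&=e^{\mp i\psi}\Big(V_j\pm\frac{p_j}{2m_j}\Big),\\
D_{j+1}\pm\frac{S_{j+1}}{2m_j}&=e^{\mp i\psi}\Big[D_j\pm\frac{S_j}{2m_j}
\pm\frac12\Big(V_j\pm\frac{p_j}{2m_j}\Big)\Big].
\end{align*}
If $p_1=0$, the whole solution vanishes, so we normalize $p_1=1$.
The first recursion is then Eq.~(\ref{e:PQ}), with $p_j=P_j(c)$ and $V_j=-isQ_j(c)/2$.
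Applying $(i/2)\partial_\psi$ to it yields the second recursion. Hence $(D_j,S_j)=(i/2)\partial_\psi(V_j,p_j)$, that is,
\[
D_j=\tfrac14(cQ_j-s^2Q_j'),\qquad S_j=-\tfrac i2sP_j'.
\]
The flight of the last bead gives
\begin{align*}
\hat V+\frac{p_N}{2m_N}&=e^{2i\psi}\Big(\hat V-\frac{p_N}{2m_N}\Big),\\
D_N+\frac{S_N}{2m_N}+\hat V+\frac{p_N}{2m_N}&=e^{2i\psi}\Big(D_N-\frac{S_N}{2m_N}\Big).
\end{align*}
These two equations imply
\begin{align*}
cp_N-2ism_NV_N+2isS_N&=0,\\
cV_N-isp_N/(2m_N)-2isD_N&=0,
\end{align*}
which read $\cA(c)=0$ and $s\cB(c)=0$.
Since $\cA(\pm1)=(\pm1)^N$, we have $s\neq0$. So $c$ is a common root, contrary to admissibility. $\square$

\smallskip\noindent{\it Proof of Proposition 1.}
By induction, $P_N$ and $Q_N$ have degrees $N-1$ and $N-2$, with positive leading coefficients $\hat p$ and $\hat q$.
So $\cB$ has degree $N-1$ and leading coefficient $N\hat q+\hat p/m_N>0$.
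A common root therefore exists exactly when the resultant of $\cA$ and $\cB$ vanishes.
With $m_1=1$, this resultant is an integer polynomial in $\rho$ and $\rho^{-1}$. It suffices to show that it is nonzero at $\rho=1$.

At $\rho=1$ we have the Chebyshev polynomials $P_N=\sT_{N-1}$ and $Q_N=\sU_{N-2}$, and
\begin{align*}
\cA&=\sT_N+(N-1)(1-c^2)\sU_{N-2},\\
\cB&=\sU_{N-1}+(N-1)\sT_{N-1}.
\end{align*}
The addition formulas give
\begin{align*}
\cA P_N-(1-c^2)\cB Q_N&=\sT_{2N-1},\\
\cA Q_N+\cB P_N&=\sU_{2N-2}+N-1 .
\end{align*}
Since $\sT_{2N-1}^2+(1-c^2)\sU_{2N-2}^2=1$, a common root must satisfy
\begin{equation}
\sT_{2N-1}(c)=0,\qquad (N-1)^2(1-c^2)=1 .
\label{e:cheb}
\end{equation}
By the first equation, $4c^2-2$ is an algebraic integer. By the second it equals $2-4/(N-1)^2$, which forces $N=3$.
But then $c^2=3/4$ and $\sT_5(c)=-c\ne0$. This proves the first claim.

For the second, note that $\rho=2884/975\equiv1$ modulo $23$.
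Also, at $\rho=1$ and $N=20$, the leading coefficient of $\cB$ is $21\cdot2^{18}\not\equiv0$.
If the resultant vanished, Eq.~(\ref{e:cheb}) would thus have a solution in an extension of the field with 23 elements.
There $1-c^2=19^{-2}=13$, so $\sT_2(c)=-2$. Hence $\sT_{39}(-2)=\sT_2(\sT_{39}(c))=-1$, that is, $\sT_{39}(2)=1$.
As $2=(9+9^{-1})/2$, this means $9^{39}=1$. But $9$ has order $11$ modulo $23$, a contradiction. $\square$

{\it The Return Map.}
We now restore the Hertz law. Steep potentials are known to approximate impacts smoothly~\cite{kloc}. Our wall oscillates rapidly, however, so we prove the estimate that we need.

\smallskip\noindent{\bf Lemma 2.}
{\it Consider
\begin{equation}
\ddot x+g\dot x=\mu^{-1}\epsilon^{-5/2}[-x]_+^{3/2}+h(t),
\label{e:pair}
\end{equation}
with $\mu$ fixed, $\epsilon=O(\eta^{6/5})$, $g=O(\eta)$, $h=O(1)$ and $\dot h=O(1/\eta)$.
Let $x(t_*)=0$ and $\dot x(t_*)=-v$, with $v$ in a compact subset of $(0,\infty)$.
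Then $x$ returns to zero after a time $O(\epsilon)$, with velocity $v+O(\epsilon)$.
Across this interval, solutions of the variational equation with bounded data obey Eq.~(\ref{e:jump}) with $h=h(t_*)$, up to errors $o(1)$.}

\smallskip\noindent{\it Proof.}
Put $t=t_*+\epsilon\theta$ and $x=\epsilon\xi$, so that $\xi''=\mu^{-1}[-\xi]_+^{3/2}+O(\epsilon)$.
The unperturbed solution $\xi_0(\theta;v)$ conserves energy and returns to zero at a finite time $\Theta(v)$. Afterwards it equals $v(\theta-\Theta(v))$.
Gronwall's inequality gives $\xi=\xi_0+O(\epsilon)$ in $C^1$, which proves the first claim.

The function $\dot x$ solves the variational equation with the extra forcing $\dot h$.
Write a variational solution as $y=\lambda\dot x+\epsilon\zeta(\theta)$, with $\lambda=-y_-/v$.
Then $\zeta(0)=0$, $\zeta'(0)=\dot y_--\lambda\ddot x_-$, and
\[
\zeta''+\epsilon g\zeta'+\frac3{2\mu}[-\xi]_+^{1/2}\zeta=-\lambda\epsilon\dot h=o(1).
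\]
Hence $\zeta=-\zeta'(0)\,\partial_v\xi_0+o(1)$ in $C^1$.
Since $\partial_v\xi_0'=1$ at $\theta=\Theta(v)$, the exit value of $\zeta'$ is $-\zeta'(0)+o(1)$.
Therefore $y_+=\lambda v+o(1)$ and $\dot y_+=\lambda(\ddot x_++\ddot x_-)-\dot y_-+o(1)$.
Finally, $\ddot x_\pm=h(t_*)+o(1)$. $\square$

\smallskip
Let $\Phi(X)$ be the deviation from the zigzag at $t=3/4$ under Eq.~(\ref{e:scaled}), and set $G(Y)=\Phi(\beta Y)/\beta$.
The drive has period $1/n$, so iterates of $G$ describe true solutions.

\smallskip\noindent{\bf Lemma 3.}
{\it There is a constant $\phi_0=\phi_0(K,\chi)$ such that, with
\begin{equation}
G_0(Y)=\cM Y-b\sin(K\ell Y+\phi_0)+\chi d,
\label{e:G0}
\end{equation}
we have $G-G_0\to0$ in $C^1$ on bounded sets as $n\to\infty$. The convergence is uniform for $\chi\le\bar\chi$ and for $K$ in compact subsets of $(0,\infty)$.}

\smallskip\noindent{\it Proof.}
Let $X=\beta Y=O(\eta)$. Near the zigzag only odd contacts can close during $[-1/4,1/4]$, and only even ones during $[1/4,3/4]$.
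In each interval the chain thus splits into independent pairs, and possibly a lone last bead.
The center of mass of a pair of beads obeys a linear equation that does not involve their contact force.
The gap obeys Eq.~(\ref{e:pair}), where $h=0$ for $1<j<N$ and $h=-1/m_N$ for $j=N$. At the wall,
\[
h=-\ddot q_0-g\dot q_0=K\cos(t/\eta)+g\beta\sin(t/\eta).
\]
Lemma 2 applies to every pair. It shows in turn that the solution stays near the zigzag, so the splitting is valid throughout.

Since $q_0=O(\eta^2)$, bead 1 meets the wall at
\[
t_*=\ell X+s_0g+O(\eta^2),
\]
where $s_0$ is a constant. Thus $t_*/\eta=K\ell Y+\phi_0+O(\eta)$, with $\phi_0=s_0\chi m_*K$.
As $\ddot q_0$ is bounded, the bead leaves with velocity $2\dot q_0(t_*)-\dot q_1(t_*)+O(\eta^{6/5})$.
Every other collision differs from a hard one by $O(\eta^{6/5})$. Hence
\[
\Phi(X)=\Psi\big(X,g,\dot q_0(t_*)\big)+O(\eta^{6/5}).
\]
Inserting $\dot q_0=-\beta\sin(t/\eta)$ and Eq.~(\ref{e:Psi}) gives $G=G_0+O(\eta^{1/5})$.

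Up to $o(1)$, the derivative $DG=D\Phi$ is a product of free-flight matrices and of the jumps in Eq.~(\ref{e:jump}).
These factors are those of $\cM$, except at the wall.
There $v=1/2+o(1)$, so $\dot y_1$ receives the extra kick $-4K\cos(t_*/\eta)\,y_1(0^-)+o(1)$.
Therefore $DG=\cM-K\cos(t_*/\eta)\,b\,\ell+o(1)=DG_0+o(1)$. $\square$

{\it The Chaotic Branch.}
We can now prove Theorem 1, in four steps.

{\it Step 1: a region that returns to itself.}
By Lemma 1, the range of $I-\cM$ together with $b$ spans $\mathbb R^{2N}$.
So $d=(I-\cM)Y_1-\lambda b$ for some $Y_1$ and $\lambda$, and Eq.~(\ref{e:energy}) gives $\lambda=1$. Put $Y_*=\chi Y_1$.

The pole-shifting theorem~\cite{sontag} states that, if the vectors $\cM^kb$ span the space, a row vector $\Gamma$ can be chosen to give $\cM+b\Gamma$ any prescribed real characteristic polynomial.
We make this matrix nilpotent and choose a norm with $\|\cM+b\Gamma\|\le1/2$. Define
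\begin{align*}
U(Y)&=-\sin(K\ell Y+\phi_0),\\
w(Y)&=U(Y)-\chi-\Gamma(Y-Y_*).
\end{align*}
Then
\begin{equation}
G_0(Y)-Y_*=(\cM+b\Gamma)(Y-Y_*)+b\,w(Y).
\label{e:closed}
\end{equation}
Choose $R>0$ and $w_0=R/(4\|b\|)$ with $\|\Gamma\|R+w_0\le(1-\bar\chi)/2$. Let $\mathbb B$ be the closed ball of radius $R$ about $Y_*$.

In the rest of this proof, $C$ denotes constants that depend only on the mass ratios and $\bar\chi$, and $K$ is large in terms of them.
By Lemma 3 we can take $n$ so large that $\|G-G_0\|_{C^1}\le1/K$ on $\mathbb B$.

Call $Y\in\mathbb B$ {\it good} if $|w(Y)|\le w_0$. For good $Y$, Eq.~(\ref{e:closed}) gives
\[
\|G(Y)-Y_*\|\le R/2+R/4+1/K\le R .
\]
Moreover $|U|\le(1+\bar\chi)/2$ at good points, so $|\cos(K\ell Y+\phi_0)|\ge1/C$ there.

{\it Step 2: an invariant cone.}
Let $\mathcal C$ be the set of vectors $\xi$ with $|\ell\xi|\ge|\ell b|\,\|\xi\|/(2\|b\|)$. For $\xi\in\mathcal C$,
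\[
DG\,\xi=-K\cos(K\ell Y+\phi_0)\,(\ell\xi)\,b+O(|\ell\xi|).
\]
At a good point this is a multiple of $b+O(1/K)$. Since $\ell b\neq0$, we obtain
\begin{equation}
DG\,\xi\in\mathcal C,\qquad |\ell\,DG\,\xi|\ge(K/C)\,|\ell\xi| .
\label{e:cone}
\end{equation}

{\it Step 3: stretching of arcs.}
Call a regular $C^1$ arc in $\mathbb B$ {\it full} if its tangents lie in $\mathcal C$ and $K\ell Y$ changes by exactly $2\pi$ along it.
A short segment through $Y_*$ parallel to $b$ is an example. Every full arc has diameter at most $C/K$.

On a full arc $U$ takes both values $\pm1$, so $w$ takes values above $w_0$ and below $-w_0$.
For any closed interval $I\subset[-w_0,w_0]$ there is thus a subarc that $w$ maps into $I$, with its ends $Y',Y''$ mapped to the two ends of $I$.
This subarc consists of good points. By Steps 1 and 2, its image lies in $\mathbb B$ and is tangent to $\mathcal C$. By Eq.~(\ref{e:closed}),
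\[
|\ell G(Y')-\ell G(Y'')|\ge|\ell b|\,|I|-C/K .
\]
If $|I|=C_1/K$ with $C_1=(C+2\pi)/|\ell b|$, the image therefore contains a full arc.

Choose $p=\lfloor w_0K/C_1\rfloor$ disjoint intervals $I_1,\dots,I_p$ of this length in $[-w_0,w_0]$.
The sets $\mathbb B_i=\{Y\in\mathbb B:w(Y)\in I_i\}$ are compact and disjoint.
By induction on the arcs, every finite word in $1,\dots,p$ is the itinerary of some orbit segment through these sets.

Let $\Sigma_n$ consist of the points whose full orbit stays in $\bigcup_i\mathbb B_i$.
It is compact and invariant, and the itinerary map is continuous on it.
By compactness and a diagonal argument, every bi-infinite sequence occurs.
This gives the semiconjugacy and the lower bound $\ln p$ on the entropy.

{\it Step 4: the remaining claims.}
Equation~(\ref{e:cone}) and $\|DG\|\le CK$ bound the largest Lyapunov exponent from both sides.
The matrix $DG$ is a rank-one matrix of size $O(K)$ plus a bounded one, so all its exterior powers have norm at most $CK$.
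Ruelle's inequality bounds the entropy of an invariant measure by the sum of its positive exponents~\cite{ruelle}.
With the variational principle, it gives the upper bound on the entropy and completes (i).

Every orbit in $\Sigma_n$ follows the zigzag in each cycle, with one contact of duration $O(\epsilon_j)$ per pair.
Energy conservation for $\xi_0$ with $v=1/(2\mu_j)$ gives the peak force $\epsilon_j^{-1}(5/(16\mu_j))^{3/5}(1+o(1))$, which is Eq.~(\ref{e:peak}).
The velocities are bounded, and they converge to those of the zigzag outside time intervals of vanishing length. This gives the kinetic energies.
On a bounded orbit the mean absorbed power equals the mean of $\sum m_j\dot u_j^2/\tau$.
That mean is $F_0^2T^2/(m_*\tau)=\chi F_0\alpha\omega$, up to a factor $1+o(1)$. $\square$

{\it The Periodic Branch.}
We turn to Theorem 2. Existence follows from a nonresonant perturbation argument, as in~\cite{garrido}. Stability follows from a signature argument in the spirit of Krein's theory~\cite{yakubovich}.

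{\it Existence.}
Measure time in units of $1/\omega$. Put $\gamma=1/(\omega\tau)$, $a=\alpha/\delta_1$ and $r_j=(u_j-u_{j-1})/\delta_j$.
Let $M$ be the mass matrix, and let $\nabla$ be the invertible matrix with rows $u_1,u_2-u_1,\dots,u_N-u_{N-1}$. Set
\[
J=\nabla M^{-1}\nabla^{\top},\qquad \kappa=\mathrm{diag}\big(3F_0/(2\delta_j\omega^2)\big).
\]
Write $(1-r_j)^{3/2}=1-\frac32(r_j+\varphi(r_j))$, where $\varphi$ is analytic and $O(r_j^2)$. For $|r_j|<1$, Eq.~(\ref{e:model}) is equivalent to
\[
(\partial_t^2+\gamma\partial_t)(r+a\,\mathbf e_1\cos t)=-\kappa J\,(r+\varphi(r)).
\]
With $z_k=-k^2+i\gamma k$, the Fourier coefficients of a periodic solution satisfy
\[
\hat r_k=-(z_k+\kappa J)^{-1}\big[\kappa J\hat\varphi_k+\tfrac a2z_k\delta_{|k|,1}\mathbf e_1\big].
\]
Conjugation by $J^{1/2}$, whose condition number depends only on the mass ratios, turns $\kappa J$ into a symmetric matrix with eigenvalues $\Omega_i^2$.
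Equation~(\ref{e:NR}) gives $|\Omega_i-k|\ge\sigma/2$ for $k\ge1$. Hence $\Omega_i^2/|z_k+\Omega_i^2|\le2/\sigma^2$ for all $k\in\mathbb Z$.

The matrices $(z_k+\kappa J)^{-1}\kappa J$ and $(z_k+\kappa J)^{-1}z_k$ are thus bounded uniformly in $k$ and $\gamma$.
For small $a$, the contraction principle in the algebra of absolutely convergent Fourier series gives a real solution with $|r|\le Ca$.
The equation shows that $z_k\hat r_k$ is summable, so this solution is $C^2$.

{\it Stability.}
In mass-weighted coordinates the variational equation is $\ddot\xi+\gamma\dot\xi+W(t)\xi=0$, where
\[
W=M^{-1/2}\nabla^\top\kappa\,\mathrm{diag}\big((1-r_j)^{1/2}\big)\nabla M^{-1/2}.
\]
Its value $W_0$ at $r=0$ has eigenvalues $\Omega_i^2$. We can write $W=W_0^{1/2}(I+E(t))W_0^{1/2}$, with $E$ symmetric and $\|E\|\le Ca$.

Suppose there is a Floquet solution $\xi=e^{\lambda t}W_0^{-1/2}y(t)$, with $y\ne0$ periodic, $\mathrm{Re}\,\lambda\ge0$ and $\nu=\mathrm{Im}\,\lambda\in[-\frac12,\frac12]$.
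Expand $y$ in Fourier modes $k$ and eigenvectors $i$ of $W_0$, with $\sum|y_{ki}|^2=1$.
Put $\nu_k=\nu+k$ and $Z_k=(\lambda+ik)(\lambda+ik+\gamma)$. Then
\begin{equation}
(Z_k+\Omega_i^2)\,y_{ki}=-\Omega_i^2\,(Ey)_{ki},
\label{e:floq}
\end{equation}
and
\begin{gather*}
|Z_k|\ge\nu_k^2,\qquad \mathrm{Re}\,Z_k\ge-\nu_k^2,\\
\mathrm{Im}\,Z_k=(2\,\mathrm{Re}\,\lambda+\gamma)\,\nu_k .
\end{gather*}
Multiply Eq.~(\ref{e:floq}) by $\bar y_{ki}/\Omega_i^2$, sum, and take the imaginary part. Since $E$ is symmetric and $\gamma>0$,
\begin{equation}
\sum_{k,i}\nu_k|y_{ki}|^2/\Omega_i^2=0 .
\label{e:krein}
\end{equation}

Let $\vartheta=\sigma^2/4$, and let $\cR$ be the set of pairs $(k,i)$ with $|Z_k+\Omega_i^2|\le\vartheta\Omega_i^2$.
Off $\cR$ we have $|y_{ki}|\le|(Ey)_{ki}|/\vartheta$. So, for small $a$, the set $\cR$ carries at least half of $\sum|y_{ki}|^2$.

On $\cR$, the bounds on $Z_k$ give $|\nu_k^2-\Omega_i^2|\le\vartheta\Omega_i^2$. Hence $\nu_k\ne0$ and $||\nu_k|-\Omega_i|\le\sigma/4$.
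All these $\nu_k$ have the same sign. Otherwise some positive integer $\nu_k-\nu_{k'}$ would lie within $\sigma/2$ of a sum $\Omega_i+\Omega_{i'}$.

If $(k,i)\in\cR$ with $k\ne0$, then $|\nu|=||\nu_k|-|k||\ge\sigma/4$ and $|\nu_k|\le2/\sigma$.
Thus $|\nu_k|\le8|\nu|/\sigma^2$ on $\cR$, which is also true for $k=0$. In particular $\nu\neq0$.
The terms of Eq.~(\ref{e:krein}) in $\cR$ therefore add up to at least $1/(C|\nu|)$ in modulus.

Off $\cR$, both $\nu_k^2$ and $\Omega_i^2$ are at most $(1+1/\vartheta)|Z_k+\Omega_i^2|$. Since $|\nu_k|\ge|\nu|$, Eq.~(\ref{e:floq}) gives
\[
|\nu_k|\,|y_{ki}|^2/\Omega_i^2\le C\,|(Ey)_{ki}|^2/|\nu| .
\]
These terms add up to at most $Ca^2/|\nu|$, which contradicts Eq.~(\ref{e:krein}) for small $a$.
All Floquet multipliers thus lie strictly inside the unit circle. $\square$

\smallskip\noindent{\it Proof of Proposition 2.}
We return to physical units.
Summing Eq.~(\ref{e:model}) over beads $j,\dots,N$ shows that $F_j-F_0$ is the derivative of a bounded function.
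Each $F_j$ therefore has mean $F_0$. Since $F_1\ge0$, the mean of the power $F_1\dot u_0$ is at most $F_0\alpha\omega$.

Next let $\hat f$ denote the limit of $(2/t)\int_0^tf(t')e^{-i\omega t'}dt'$, along a sequence of times for which the limits below exist.
Positivity gives $|\hat F_j|\le2F_0$. The equation for bead 1 then gives $|\hat u_1|\le4F_0/(m_1\omega^2)$.
If the first contact is closed, its overlap $\delta_1+u_0-u_1=\delta_1(F_1/F_0)^{2/3}$ is nonnegative, and by Jensen's inequality its mean is at most $\delta_1$.
Hence $|\alpha-\hat u_1|\le2\delta_1$, and the claim follows. $\square$

{\it Comparison with Computations and Experiments.}
The sets $\Sigma_n$ display, in the limit of weak damping, the main traits reported in~\cite{hoogeboom}.
Their gaps open in every cycle, so the dynamic force ranges from $-F_0$ to the much larger value in Eq.~(\ref{e:peak}). This is an extreme form of the measured force asymmetry.
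Their kinetic energy does not decay along the chain, even when $\omega$ lies in a band gap.
The most energetic of them absorb a power of order $F_0\alpha\omega$ as $\tau\to\infty$, whereas the periodic state absorbs $O(1/\tau)$.

Their leading-order motion is fixed by the cycle time $T=(\chi m_*\alpha\omega\tau/F_0)^{1/2}$.
For given $\chi$, the drive thus enters only through its velocity amplitude $\alpha\omega$, and the position of $\omega$ relative to the linear bands plays no role.
This agrees with the observed weak dependence on frequency.

Our sufficient amplitude $K_0F_0/(m_1\omega^2)$ decreases with frequency, as does the lower end of the computed chaotic branch.
At the reported lower end, $\alpha\approx0.59\,\mu$m at 6 kHz, Eq.~(\ref{e:K}) gives $K\approx1.0$.
We have not evaluated $K_0$, so this comparison is only suggestive.

{\it Conclusions and Future Challenges.}
We have proved that the damped-driven Hertzian chain has large-amplitude chaotic motions, for every $N\ge3$, every driving frequency and all admissible masses, when the drive is strong and the damping weak.
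The gap openings supply the mechanism. Free flight makes the phase of the next impact on the actuator sensitive to the previous one, and the collisions pass the actuator's influence to every bead.
We have also obtained the asymptotic forces, energies and power of these motions, and an interval of amplitudes in which they coexist with a stable periodic state.

Several questions remain open.
We have not shown that the sets $\Sigma_n$ attract, nor that they belong to the attractor computed in~\cite{hoogeboom,pozharskiy}. They may appear in practice as transient chaos.
Theorem 1 applies to the experimental chain at 6 kHz for large enough $\alpha$ and $\tau$, but it does not certify the particular experimental values.
In the finite gap, our proof of coexistence needs a compliant actuator contact. Removing this condition calls for a treatment of moderate or small $K$.
Finally, we have bounded the range of states with closed contacts, but have not proved that the periodic branch ends in the saddle-node bifurcation seen in the computations.

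\begin{thebibliography}{99}
\bibitem{nesterenko} V. F. Nesterenko, {\it Dynamics of Heterogeneous Materials} (Springer, 2001).
\bibitem{review} C. Chong, M. A. Porter, P. G. Kevrekidis and C. Daraio, {\it Nonlinear coherent structures in granular crystals}, arXiv:1612.03977.
\bibitem{hoogeboom} C. Hoogeboom, Y. Man, N. Boechler, G. Theocharis, P. G. Kevrekidis, I. G. Kevrekidis and C. Daraio, EPL {\bf 101} (2013) 44003; arXiv:1211.1428.
\bibitem{trimer} E. G. Charalampidis, F. Li, C. Chong, J. Yang and P. G. Kevrekidis, Math. Probl. Eng. {\bf 2015} (2015) 830978.
\bibitem{pozharskiy} D. Pozharskiy, I. G. Kevrekidis and P. G. Kevrekidis, {\it Global bifurcations in a damped-driven diatomic granular crystal}, arXiv:2407.19347.
\bibitem{holmes} P. J. Holmes, J. Sound Vib. {\bf 84} (1982) 173.
\bibitem{maro} S. Mar\`o, {\it Chaotic dynamics in an impact problem}, arXiv:2004.09948.
\bibitem{kryzhevich} S. Kryzhevich and M. Wiercigroch, {\it Topology of vibro-impact systems in the neighborhood of grazing}, arXiv:1106.3589.
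\bibitem{blackmore} D. Blackmore, A. Rosato, X. Tricoche, K. Urban and L. Zou, Physica D {\bf 273--274} (2014) 14.
\bibitem{garrido} P. L. Garrido, T. Komorowski, J. L. Lebowitz and S. Olla, {\it Convergent power series for anharmonic chain with periodic forcing}, arXiv:2503.23527.
\bibitem{aubry} S. Aubry and G. Abramovici, Physica D {\bf 43} (1990) 199.
\bibitem{bolotin} S. Bolotin and D. Treschev, {\it Anti-integrable limit}, arXiv:1601.06093.
\bibitem{papini} D. Papini and F. Zanolin, Fixed Point Theory Appl. {\bf 2004} (2004) 113.
\bibitem{delchamps} D. F. Delchamps, IEEE Trans. Automat. Control {\bf 35} (1990) 916.
\bibitem{yu} S. Yu and G. Chen, {\it Chaotifying continuous-time nonlinear autonomous systems}, arXiv:1203.5940.
\bibitem{wojtkowski} M. P. Wojtkowski, Fund. Math. {\bf 157} (1998) 305.
\bibitem{kloc} M. Kloc and V. Rom-Kedar, {\it Smooth Hamiltonian systems with soft impacts}, arXiv:1312.0827.
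\bibitem{sontag} E. D. Sontag, {\it Mathematical Control Theory}, 2nd ed. (Springer, 1998), Chap. 5.
\bibitem{ruelle} D. Ruelle, Bol. Soc. Bras. Mat. {\bf 9} (1978) 83.
\bibitem{yakubovich} V. A. Yakubovich and V. M. Starzhinskii, {\it Linear Differential Equations with Periodic Coefficients} (Wiley, 1975).
\end{thebibliography}

\end{document}
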